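\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\rm d}}
\def\tr{{\rm tr}\,}
\def\Im{{\rm Im}\,}

\title{Coalescence of Resonances beyond the Single--Level Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate how often two resonances coalesce when two gate voltages
are varied in a chaotic double quantum dot. The dots carry many levels,
the resonances may overlap, and the number and transparency of the
channels are arbitrary. In the random--matrix model we obtain the mean
density of exceptional points and the distribution of the widths at
these points. With time--reversal symmetry the density does not depend
on the coupling to the leads. It is twice the density of level crossings
of the closed system. Without that symmetry it grows monotonically with
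every transmission coefficient, from zero towards the same value.
\end{abstract}

\section{Introduction}\label{int}

In an Aharonov--Bohm (AB) interferometer with a quantum dot in each
arm~\cite{holl}, gate voltages can steer resonances through each other.
Weidenm\"uller~\cite{weid} gave the scattering matrix of this device for
one level per dot. He showed that the two resonances, being coupled
through the leads, can merge in both energy and width at an exceptional
point (EP). In the ring geometry this requires dots of equal widths. For
dots joined by a link he found the condition that the two--by--two
Hamiltonian must satisfy. Related results are found in
Refs.~\cite{kuba,rott}, and EPs have been located in microwave
billiards~\cite{demb,diet}.

The restriction to two levels is lost once the widths become comparable
to the level spacing. Moreover, a condition for coalescence does not tell
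us how often it is met. In this paper we admit many levels and determine
the mean number of EPs per unit energy and unit area of the plane of two
gate voltages.

The closest earlier result is due to Wilkinson and Austin~\cite{wilk},
who found the density of level crossings of a \emph{closed} chaotic
system. It is also known how a weak opening unfolds an isolated crossing
into two EPs or a ring of EPs~\cite{keck,kiri}. For open chaotic systems
at arbitrary coupling one knows the density of
resonances~\cite{fyso,somm} and several correlation functions of
resonances and their eigenvectors~\cite{fykh,fyme}; see
Ref.~\cite{revi} for a recent review. Avoided crossings have been
treated in a two--level model~\cite{poli}. Statistical studies of EPs
have dealt with a closed system continued to complex values of a
coupling constant~\cite{zirn,shap}, or with degenerate eigenvalues of
the scattering matrix at real energy~\cite{shai}. These are different
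objects from the double poles counted here. We know of no earlier
calculation of the density of the latter.

Our method combines known tools. We count solutions with the Kac--Rice
formula, recently applied to conical intersections in a chiral
ensemble~\cite{swar}. As in Ref.~\cite{fyod}, the eigenvector is
included among the unknowns. Averages of determinants are calculated as
in Refs.~\cite{fykh,brez}. The problem becomes tractable because the left
and right eigenvectors at an EP are orthogonal. This reduces the
Jacobian to determinants of a matrix with two levels fewer.

Section~\ref{hami} defines the model, and Section~\ref{dens} states the
results. Section~\ref{count} contains a counting formula that is exact
for any number of levels. Its limit for many levels is taken in
Section~\ref{limit}. The dependence on the coupling to the leads is
analysed in Section~\ref{anal}. Section~\ref{summ} reviews the
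assumptions.

\section{Hamiltonian}\label{hami}

Let the two dots together carry $N$ levels, coupled to $M \geq 1$
channels by an $N \times M$ matrix $W$ which contains the AB phases. Up
to energy--independent unitary factors, the scattering matrix
is~\cite{weid,vwz}
\be
S(E) = 1 - 2 i \pi W^\dagger (E - A)^{-1} W \ ,
\label{S}
\ee
with
\be
A = H + x_1 V_1 + x_2 V_2 - i K \ , \qquad K = \pi W W^\dagger \ .
\label{A}
\ee
Here $x = (x_1,x_2)$ are the gate voltages, measured from a working
point. For $N = 2$, $E - A$ is the matrix called $D$ in
Ref.~\cite{weid}. An EP is a pair $(x,z)$ for which $A$ has a double
eigenvalue $z = E - i \gamma$ with only one eigenvector.

We assume that the dynamics is chaotic and that the link mixes the two
dots completely. Then $H$ belongs to a Gaussian ensemble, with
$\langle |H_{jk}|^2 \rangle = 1/N$ for $j \neq k$ and
$\langle H_{jj}^2 \rangle = 2/(\beta N)$. In the orthogonal case
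($\beta = 1$), the matrices $H$, $V_j$ and $K$ are real. This describes
a weak field, with AB fluxes that are multiples of half a flux quantum.
In the unitary case ($\beta = 2$), the field breaks time--reversal
symmetry within the dots, and the fluxes are arbitrary.

We consider any energy with $|E| < 2$ and put $s = (1 - E^2/4)^{1/2}$.
The mean level spacing is $\Delta = \pi/(N s)$. Widths are measured by
\be
y = 2 \pi \gamma / \Delta = 2 N s \gamma \ .
\ee
The nonzero eigenvalues $\kappa_1, \ldots, \kappa_M$ of $K$ are held
fixed as $N \to \infty$. They define the transmission coefficients $T_a$
through~\cite{vwz,fyso}
\be
g_a = \frac{2}{T_a} - 1 = \frac{1 + \kappa_a^2}{2 s \kappa_a} \geq 1 \ .
\ee

The $V_j$ are fixed Hermitian matrices whose norms are bounded in $N$.
For instance, $V_1$ may shift one dot against the other while $V_2$
deforms a dot. With $\tilde V_j$ the traceless part of $V_j$, we define
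\be
v_{jk} = N^{-2} \, \tr \tilde V_j \tilde V_k \ , \qquad
v^2 = (v_{11} v_{22} - v_{12}^2)^{1/2} \ .
\ee
We assume that $N v_{jk}$ has a positive definite limit. For
$v_{jk} = v^2 \delta_{jk}$, $v^2$ is the mean square off--diagonal
element of either $V_j$.

\section{Density of Exceptional Points}\label{dens}

We introduce the functions
\be
f(y) = \int_0^\infty \prod_{a} \d y_a \, e^{- g_a y_a} \,
\delta \Bigl( y - \sum_a y_a \Bigr) \ , \qquad
f_a(y) = - \frac{\partial f(y)}{\partial g_a} \ ,
\label{f}
\ee
and $Z(\lambda) = \prod_a (g_a + \lambda)$. For $-1 < \lambda < 1$,
\be
p_\lambda(y) = Z(\lambda) \, e^{- \lambda y} f(y)
\ee
is the probability density of a sum $Y_\lambda$ of independent
exponential variables with rates $g_a + \lambda$. All integrals over
$\lambda$, $\lambda_1$, $\lambda_2$ run from $-1$ to $1$. We abbreviate
$g_{ai} = g_a + \lambda_i$ and $\omega = \lambda_1 - \lambda_2$.

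Let $\rho_\beta(y) \, \d^2 x \, \d E \, \d y$ be the mean number of EPs,
taken at the working point $x = 0$. We show that for $N \to \infty$,
uniformly on compact sets of $y > 0$,
\be
\rho_\beta(y) = \frac{2 \pi}{3} \frac{v^2}{\Delta^3} \,
[ P_\beta(y) + o(1) ] \ .
\label{main}
\ee
The two functions are
\begin{align}
P_1(y) &= \frac{3}{4} \int \d \lambda \, (1 - \lambda^2) \,
p_\lambda(y) \ , \label{P1} \\
P_2(y) &= \frac{3}{4} \iint \d \lambda_1 \d \lambda_2 \, \omega^2
Z(\lambda_1) Z(\lambda_2) e^{-(\lambda_1 + \lambda_2) y}
\sum_{ab} \sigma_{ab} f_a(y) f_b(y) \ , \label{P2}
\end{align}
where
\be
\sigma_{ab} = \frac{\delta_{ab}}{4} (g_a^2 - 1)
\Bigl( \frac{1}{g_{a1}} + \frac{1}{g_{a2}} \Bigr)^2
+ \frac{1}{4} \sum_{i=1}^2 \frac{1 - \lambda_i^2}{g_{ai} g_{bi}} \ .
\label{sigma}
\ee

The total density of EPs with widths on the scale of $\Delta$ is
$(2\pi/3) R_\beta v^2/\Delta^3$, where
$R_\beta = \int_0^\infty P_\beta(y) \d y$. Since $p_\lambda$ is
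normalized, Eq.~(\ref{P1}) gives at once
\be
R_1 = 1 \quad \mbox{for all $M$ and all $T_a$} \ .
\label{R1}
\ee
The closed system has $(\pi/3) v^2/\Delta^3$ level crossings per unit
energy and area~\cite{wilk}. Thus there are on average exactly two EPs
per crossing, however strongly the resonances overlap. For $\beta = 2$
we find
\be
R_2 = \frac{3}{4} \iint \d \lambda_1 \d \lambda_2 \, \omega \, \Psi \ ,
\qquad \Psi = {\rm Prob} \, ( Y_{\lambda_1} < Y'_{\lambda_2} ) \ ,
\label{R2}
\ee
with $Y$ and $Y'$ independent. This quantity increases strictly with
each $T_a$ and obeys
\be
0 < 1 - R_2 \leq \frac{24}{\sum_a T_a^2} \ .
\label{bound}
\ee

\section{Exact Counting Formula}\label{count}

We take $N > M + 2$ and put $n = N - 2$. At an EP there are unit vectors
$r$ and $l$, unique up to phases, with
\be
(A - z) r = 0 \ , \qquad l^\dagger (A - z) = 0 \ , \qquad
l^\dagger r = 0 \ .
\label{eqs}
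\ee
The last equation holds because $r$ lies in the range of $A - z$. For
$\beta = 1$ we may take $l = r^*$, and the equations reduce to
$(A - z) r = 0$ with $r^T r = 0$.

Let $\Pi$ project onto the $n$--dimensional space orthogonal to $r$ and
$l$, and let $A'$, $H'$, $K'$ be the restrictions of $\Pi A \Pi$,
$\Pi H \Pi$, $\Pi K \Pi$ to that space. In a basis ordered as
$(r, \Pi, l)$, any solution of Eqs.~(\ref{eqs}) gives
\be
A - z = \begin{pmatrix} 0 & c & t \\ 0 & A' - z & b \\ 0 & 0 & 0
\end{pmatrix} \ .
\label{block}
\ee
From $A - A^\dagger = -2iK$ we have $t = -2i \, r^\dagger K l$,
$c = -2i \, r^\dagger K \Pi$ and $b = -2i \, \Pi K l$. We define
\be
\chi = \det (z - A') \ , \qquad \xi = t + c \, (z - A')^{-1} b \ , \qquad
u_j = l^\dagger V_j r \ .
\label{defs}
\ee
If $\chi \neq 0$, the eigenvalue $z$ is exactly double, and $A - z$ maps
$l + (z - A')^{-1} b$ onto $\xi r$. A solution is therefore an EP
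precisely when $\chi \neq 0$ and $\xi \neq 0$.

We use the Kac--Rice formula in the following form. Let $F(H;X) = 0$ be
a set of smooth real equations, as many as there are unknowns $X$.
Suppose that at every solution the derivative of $F$ with respect to $H$
and $X$ together has full rank. By Sard's theorem,
$J = |\det \partial F / \partial X|$ is then nonzero at all solutions for
almost every $H$. By the coarea formula~\cite{howa}, the mean number of
solutions in a domain is the integral of $\langle \delta(F) J \rangle$
over that domain.

\paragraph{Orthogonal case.}
We take $F = (A - z) r$. The unknowns are $x$, $z$ and the direction of
$r$ on the quadric $r^T r = 0$, altogether $2N$ real variables. A
variation of $H$ can change every component of $F$ except
$\Im r^\dagger F = \gamma - r^\dagger K r$. That one is changed by
$\gamma$, so the rank is full.

Tangent vectors of the quadric are $\d r = w$ with $w = \Pi w$. In these
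coordinates the quadric has volume $2 \pi^n / n!$, twice that of the
complex projective space of the same dimension. By Eq.~(\ref{block}),
the components of $\d F$ along $r$, $\Pi$ and $l$ are
\be
c w - \d z + O(\d x) \ , \qquad (A' - z) w + O(\d x) \ , \qquad
u_1 \d x_1 + u_2 \d x_2 \ .
\ee
The system is triangular, and $J = |\chi|^2 \, |\Im u_1^* u_2|$.

At $x = 0$ the equation $F = 0$ fixes $\gamma = r^\dagger K r$ and
\be
r^\dagger H r = E \ , \qquad r^T H r = i \, r^T K r \ , \qquad
\Pi H r = i \, \Pi K r \ .
\ee
The left--hand sides are independent Gaussians. The first is real with
variance $1/N$, the second is complex with variance $2/N$, and the third
has $n$ complex components of variance $1/N$. All are independent of
$H'$. The density per $\d^2 x \, \d E \, \d \gamma$ is therefore
\begin{multline}
\hat\rho_1 = \frac{2 N^n}{n!} \Bigl( \frac{N}{2\pi} \Bigr)^{3/2}
e^{-N E^2/2} \, \Bigl\langle \delta(\gamma - r^\dagger K r) \\
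\times e^{-N |\Pi K r|^2 - N |r^T K r|^2/2} \,
|\Im u_1^* u_2| \, |\chi|^2 \Bigr\rangle \ .
\label{ex1}
\end{multline}
The average is over $H'$ and the invariant distribution of $r$.

For almost every $r$ we have $c^T = b \neq 0$. Then $\xi$ is a
nonconstant rational function of $H'$ and vanishes with probability
zero. Hence Eq.~(\ref{ex1}) counts EPs only. (For $K = 0$ it would count
each level crossing twice, because a real plane contains two directions
with $r^T r = 0$.)

\paragraph{Unitary case.}
The unknowns are $x$, $z$ and the orthogonal pair of directions $(r,l)$.
The $2n + 3$ complex components of $F$ are
\be
r^\dagger (A - z) r \ , \ \ l^\dagger (A - z) l \ , \ \
l^\dagger (A - z) r \ , \ \ \Pi (A - z) r \ , \ \
l^\dagger (A - z) \Pi \ .
\label{comp}
\ee
A variation of $H$ reaches all of them except the imaginary parts
$\gamma - r^\dagger K r$ and $\gamma - l^\dagger K l$ of the first two.
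These have independent differentials unless $K$ commutes with
$r r^\dagger - l l^\dagger$. In that case $r$ and $l$ are eigenvectors of
$K$, and by Eqs.~(\ref{eqs}) they are degenerate eigenvectors of the
Hermitian matrix $H + x_1 V_1 + x_2 V_2$. Such degeneracies have
codimension three and almost surely do not occur in a two--parameter
family. We may discard them.

Tangent vectors are $\d r = w + \eta l$ and $\d l = w' - \eta^* r$, with
$w$, $w'$ in the range of $\Pi$. The total volume is that of a product
of two projective spaces, $\pi^{2n+1}/[n! (n+1)!]$. The third of the
quantities~(\ref{comp}) changes by $u_1 \d x_1 + u_2 \d x_2$. At fixed
$x$ the other four change, in their order, by
\be
c w + t \eta - \d z \ , \ \ w'^\dagger b - t \eta - \d z \ , \ \
(A' - z) w + b \eta \ , \ \ w'^\dagger (A' - z) - \eta c \ .
\ee
We eliminate $w$ and $w'^\dagger$ with the last two expressions. The
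first two become $\pm \xi \eta - \d z$. The complex determinant is thus
$\pm 2 \xi \chi^2$, and $J = 4 |\chi|^4 |\xi|^2 \, |\Im u_1^* u_2|$.
Since $J \neq 0$ almost surely, every solution is an EP.

At $x = 0$, $F = 0$ sets $r^\dagger H r$ and $l^\dagger H l$ equal to $E$
and fixes the $2n + 1$ complex elements $l^\dagger H r$, $\Pi H r$,
$l^\dagger H \Pi$ to $i$ times the same elements of $K$. All have
variance $1/N$. This gives
\begin{multline}
\hat\rho_2 = \frac{2 N^{2n+2} e^{-N E^2}}{\pi \, n! \, (n+1)!} \,
\Bigl\langle \delta(\gamma - r^\dagger K r) \,
\delta(\gamma - l^\dagger K l) \\
\times e^{-N ( |\Pi K r|^2 + |\Pi K l|^2 + |l^\dagger K r|^2 )} \,
|\Im u_1^* u_2| \, |\chi|^4 |\xi|^2 \Bigr\rangle \ .
\label{ex2}
\end{multline}
Eqs.~(\ref{ex1}) and (\ref{ex2}) involve no approximation.

\section{Limit of Many Levels}\label{limit}

We keep $y$ fixed, so that $\gamma = O(1/N)$. The averages are taken in
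three steps: over the channel components of $r$ and $l$, over their
remaining components, and over $H'$.

\paragraph{Channel components.}
Let $e_a$ be the eigenvector of $K$ that belongs to $\kappa_a$. We put
$r_a = e_a^\dagger r$ and $y_a = 2 N s \kappa_a |r_a|^2$. Then
\be
\delta(\gamma - r^\dagger K r) = 2 N s \,
\delta \Bigl( y - \sum_a y_a \Bigr) \ ,
\label{delta}
\ee
which confines the $\sqrt N r_a$ to a compact set. On compact sets their
joint density converges uniformly to that of independent standard
complex Gaussians. In the exponents,
$N |\Pi K r|^2 = \sum_a \kappa_a y_a/(2s) + O(1/N)$, while
$N |r^T K r|^2$ and $N |l^\dagger K r|^2$ are $O(1/N)$. The Gaussian
density and the exponential combine to the weight
\be
\prod_a \frac{\d y_a}{2 s \kappa_a} \, e^{- g_a y_a} \ ,
\label{weight}
\ee
with uniformly distributed phases of the $r_a$. For $\beta = 2$ there is
a second, independent set of variables $l_a$, $y'_a$ with the same
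weight.

The vectors $\Pi e_a$ are orthonormal up to $O(1/N)$. In a suitable
basis, $K'$ consists of an $M \times M$ block
${\rm diag}(\kappa_a) + O(1/N)$ and zeros. The asymptotic formulas below
are continuous in this block, so the corrections can be dropped.

\paragraph{Remaining components.}
Since $H'$ has an invariant distribution, the averages over $H'$ depend
on $r$ and $l$ only through the channel components. The other $N - M$
components enter only through $u_j$, which equals
$l^\dagger \tilde V_j r$ because $l^\dagger r = 0$.

These components are isotropically distributed and can be written as
$N^{-1/2} (\zeta, \zeta') C$. Here $\zeta$ is a standard complex Gaussian
vector, and $\zeta'$ is $\zeta^*$ for $\beta = 1$ and an independent copy
for $\beta = 2$. The two--by--two matrix $C = 1 + O(N^{-1/2})$ restores
the prescribed norms and overlap. As $\tilde V_j$ is traceless and
bounded, its four matrix elements between $\zeta$ and $\zeta'$ are
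$O(N^{1/2})$. Terms containing a channel component contribute $O(1/N)$
to $u_j$. Hence
\be
u_j = N^{-1} \zeta'^\dagger \tilde V_j \zeta + O(1/N) \ ,
\ee
where these estimates hold for all moments of fixed order.

Any real linear combination of the real and imaginary parts of the
leading terms of $\sqrt N u_j$ is a centred Gaussian quadratic form with
eigenvalues $O(N^{-1/2})$. By Lyapunov's theorem, $(u_1,u_2)$ is
asymptotically Gaussian. Its real and imaginary parts are independent,
each with covariance $v_{jk}/\beta$. The determinant $\Im u_1^* u_2$ of
two such vectors has mean modulus $v^2/\beta$. The moment bounds ensure
that the mean converges, so that
\be
\langle |\Im u_1^* u_2| \rangle = \frac{v^2}{\beta} \, [1 + o(1)] \ ,
\label{jac}
\ee
uniformly in the channel components.

\paragraph{Determinants.}
We write each determinant $\det(X_j - H')$ as an integral over Grassmann
vectors $\psi_j$, $\bar\psi_j$. The average over $H'$ produces
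$\exp [ - \sum_{jk} (\bar\psi_j \psi_k)(\bar\psi_k \psi_j)/(2N) ]$. This
is decoupled by a Hermitian Gaussian matrix $Q$ with
$\langle |Q_{jk}|^2 \rangle = 1/N$. For $\beta = 2$ and arbitrary
matrices $X_j$ one obtains
\be
\Bigl\langle \prod_{j=1}^4 \det (X_j - H') \Bigr\rangle =
\Bigl\langle \det \bigl[ {\rm diag}(X_1, \ldots, X_4) + i Q \otimes 1_n
\bigr] \Bigr\rangle_Q \ .
\label{dual2}
\ee
For $\beta = 1$ we need two determinants, with $X_1 = z + iK'$ and
$X_2 = X_1^\dagger$. There is an additional factor
$\exp [ - (\bar\psi_1 \bar\psi_2)(\psi_1 \psi_2)/N ]$, decoupled by one
more complex Gaussian of variance $1/N$. We put $Q_{11} = \tau + p_1$,
$Q_{22} = \tau - p_1$, $Q_{12} = p_2 + i p_3$, and call the additional
variable $p_4 + i p_5$. In terms of the eigenvalues $\kappa'_k$ of $K'$,
\be
\langle |\chi|^2 \rangle = \Bigl\langle \prod_{k=1}^n
\bigl[ (E + i\tau)^2 + (\kappa'_k - \gamma + p_1)^2 + p_2^2 + \ldots +
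p_5^2 \bigr] \Bigr\rangle \ .
\label{dual1}
\ee
The six real variables are independent, each with variance $1/(2N)$.

The integrands are entire, and we shift $Q \to Q + iE/2$. Each
eigenvalue $q$ of $Q$ then carries the factor $e^{N \varphi(q)}$, where
\be
\varphi(q) = \ln (E/2 + i q) - (q + iE/2)^2/2 \ .
\ee
For $\beta = 1$ the role of the eigenvalues is played by
$q_\pm = \tau \pm |p|$. On the real axis ${\rm Re}\, \varphi$ is maximal
only at $q = \pm s$. There $\varphi' = 0$,
${\rm Re}\, \varphi'' = -2 s^2$, and
\be
\varphi(s) + \varphi(-s) = E^2/2 - 1 \ , \qquad
\varphi''(s) \varphi''(-s) = 4 s^2 \ .
\ee
The terms containing $\gamma = O(1/N)$ or the $M$ channels give bounded
factors near the maxima and do not change the exponential decay
elsewhere. Laplace's method therefore applies.

For $\beta = 1$ the radial measure is
$(N^3/12\pi) (q_+ - q_-)^4 \d q_+ \d q_-$ with $q_+ > q_-$. The point
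$(s,-s)$ contributes $\frac43 N^2 s^3 e^{N(E^2/2 - 1)}$. The points with
$q_+ = q_-$ are smaller by $N^{-2}$. At $(s,-s)$ we have $\tau = 0$ and
$p_1 = s \lambda$, where the uniform distribution on the four--sphere
gives $\lambda$ the density $\frac34 (1 - \lambda^2)$. The $n - M$
factors with $\kappa'_k = 0$ yield
$(1 - y\lambda/N + O(N^{-2}))^{n-M} \to e^{-\lambda y}$. Channel $a$
yields $1 + \kappa_a^2 + 2 s \kappa_a \lambda = 2 s \kappa_a (g_a +
\lambda)$. Thus
\be
\langle |\chi|^2 \rangle \simeq N^2 s^3 e^{N(E^2/2 - 1)}
\prod_a (2 s \kappa_a) \int \d\lambda \, (1 - \lambda^2) Z(\lambda)
e^{-\lambda y} \ .
\label{chi1}
\ee
By Stirling's formula the prefactor in Eq.~(\ref{ex1}) is asymptotically
$N e^{N - NE^2/2}/(2\pi^2)$. We insert Eqs.~(\ref{delta}),
(\ref{weight}), (\ref{jac}) and (\ref{chi1}) and use
$\d\gamma = \d y/(2Ns)$. The result is
\be
\rho_1(y) \simeq \frac{v^2 (Ns)^3}{2\pi^2} \int \d\lambda \,
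(1 - \lambda^2) p_\lambda(y) \ .
\ee
This is Eq.~(\ref{main}) with Eq.~(\ref{P1}).

For $\beta = 2$ we write Eq.~(\ref{defs}) as
\be
\xi = -2i \sum_{ab} \sqrt{\kappa_a \kappa_b} \, r_a^* S'_{ab} l_b \ ,
\ee
where $S'_{ab} = \delta_{ab} - 2i \sqrt{\kappa_a \kappa_b} \,
e_a^\dagger \Pi (z - A')^{-1} \Pi e_b$ is the scattering matrix of the
reduced system. In the limit, the average over the phases of $r_a$ and
$l_b$ replaces $|\xi|^2$ by
\be
\frac{4}{(2Ns)^2} \sum_{ab} y_a y'_b \, |S'_{ab}|^2 \ .
\label{xi2}
\ee
We use Eq.~(\ref{dual2}) with $X_1 = X_2 = z + iK'$ and
$X_3 = X_4 = X_1^\dagger$. The average
$\langle |\chi|^4 |S'_{ab}|^2 \rangle$ is generated by applying
\be
\Bigl( \delta_{ab} - 2i \sqrt{\kappa_a \kappa_b} \,
\frac{\partial}{\partial (X_1)_{ba}} \Bigr)
\Bigl( \delta_{ab} + 2i \sqrt{\kappa_a \kappa_b} \,
\frac{\partial}{\partial (X_3)_{ab}} \Bigr) \ .
\ee
Let $\Lambda = {\rm diag}(1,1,-1,-1)$ and
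$G_a = (E/2 + iQ + i \kappa_a \Lambda)^{-1}$. To leading order, this
operator multiplies the determinant on the right of Eq.~(\ref{dual2}) by
\be
\delta_{ab} (1 - 2i\kappa_a G_a)_{11} (1 + 2i\kappa_a G_a)_{33}
- 4 \kappa_a \kappa_b (G_a)_{13} (G_b)_{31} \ .
\label{source}
\ee

The eigenvalues of $Q$ have the measure
$N^8 [288 (2\pi)^2]^{-1} \prod_{j<k} (q_j - q_k)^2 \d^4 q$. There are six
points with two eigenvalues at $s$ and two at $-s$. Together they
contribute
\be
\frac{6 N^8 (2s)^8}{288 (2\pi)^2} \, \frac{(4\pi)^2}{N^4 (2s)^4} \,
e^{N(E^2 - 2)} = \frac43 (Ns)^4 e^{N(E^2 - 2)} \ .
\ee
The other choices of signs are smaller by at least $1/N$. On the dominant
manifold,
\be
Q = s \begin{pmatrix} U_1 & 0 \\ 0 & U_2 \end{pmatrix}
\begin{pmatrix} \hat\lambda & \hat\mu \\ \hat\mu & -\hat\lambda
\end{pmatrix}
\begin{pmatrix} U_1 & 0 \\ 0 & U_2 \end{pmatrix}^{\!\dagger} \ ,
\ee
with $\hat\lambda = {\rm diag}(\lambda_1,\lambda_2)$ and
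$\hat\mu = (1 - \hat\lambda^2)^{1/2}$. The matrices $U_1$, $U_2$ are
independent and uniform on $U(2)$, and the $\lambda_i$ have the density
$\frac38 \omega^2$. (This is the polar decomposition of a random
four--by--four unitary matrix~\cite{been}.)

The $n - M$ uncoupled levels now give
$\exp(-N\gamma \, \tr \Lambda Q) = e^{-(\lambda_1 + \lambda_2) y}$. For
channel $a$, the matrix $G_a^{-1}$ splits into two blocks, one for each
$\lambda_i$, with determinants $2 s \kappa_a g_{ai}$ and inverses
\be
\frac{1}{2 s \kappa_a g_{ai}}
\begin{pmatrix} E/2 - i(s\lambda_i + \kappa_a) & -i s \mu_i \\
-i s \mu_i & E/2 + i(s\lambda_i + \kappa_a) \end{pmatrix} \ .
\ee
In block $i$, the first two factors in expression~(\ref{source}) equal
$(1 - \kappa_a^2 \mp i \kappa_a E)/(2 s \kappa_a g_{ai})$. The product of
their numerators is $4 s^2 \kappa_a^2 (g_a^2 - 1)$. For either unitary
matrix, $\langle U_{1i} U^*_{1j} \rangle = \delta_{ij}/2$. The average of
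expression~(\ref{source}) over $U_1$ and $U_2$ is therefore the quantity
$\sigma_{ab}$ of Eq.~(\ref{sigma}), and
\begin{multline}
\langle |\chi|^4 |S'_{ab}|^2 \rangle \simeq \frac12 (Ns)^4 e^{N(E^2 - 2)}
\prod_c (2 s \kappa_c)^2 \\
\times \iint \d\lambda_1 \d\lambda_2 \, \omega^2 Z(\lambda_1)
Z(\lambda_2) e^{-(\lambda_1 + \lambda_2) y} \sigma_{ab} \ .
\end{multline}
The prefactor in Eq.~(\ref{ex2}) is asymptotically $e^{2N - NE^2}/\pi^2$.
The integrals over $y_a$ and $y'_b$ turn the product $y_a y'_b$ in
expression~(\ref{xi2}) into $f_a f_b$. Collecting factors, we find that
$\rho_2(y)$ is asymptotically $v^2 (Ns)^3/(2\pi^2)$ times the double
integral in Eq.~(\ref{P2}). This completes the derivation of
Eq.~(\ref{main}).

\section{Analysis. Dependence on the Coupling}\label{anal}

We first derive Eq.~(\ref{R2}), assuming for the moment that all
$g_a > 1$. For a function $h(y)$ we write
\be
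[h] = Z(\lambda_1) Z(\lambda_2) \int_0^\infty \d y \,
e^{-(\lambda_1 + \lambda_2) y} h(y) \ .
\ee
The quantity $B_a = [f f_a]$ is positive and symmetric in $\lambda_1$,
$\lambda_2$. It is the mean of
$y_a \, \delta(Y_{\lambda_1} - Y'_{\lambda_2})$, where $y_a$ is the
$a$--th term of $Y_{\lambda_1}$. That term scales as $1/g_{a1}$, and
similarly for $Y'$. Hence, with $\partial_1 = \partial/\partial\lambda_1$,
\be
\partial_1 \Psi = \sum_a \frac{B_a}{g_{a1}} \ , \qquad
\frac{\partial \Psi}{\partial g_a} = \frac{B_a}{g_{a1}} -
\frac{B_a}{g_{a2}} = - \frac{\omega B_a}{g_{a1} g_{a2}} \ .
\label{dPsi}
\ee

Eq.~(\ref{f}) implies $\sum_a f_a = y f$. It also shows that $f_a$ is the
convolution of $f$ with $e^{-g_a y}$, so that $f_a' = f - g_a f_a$ and
$f_a(0) = 0$. The sum $h_1 = \sum_a f_a/g_{a1}$ then obeys
\be
h_1' = \lambda_1 h_1 + (\partial_1 \ln Z(\lambda_1) - y) f \ .
\ee
Integrating $(f_a^2)'$ and $(h_1^2)'$ by parts, we obtain
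\be
[f_a^2] = \frac{2 B_a}{g_{a1} + g_{a2}} \ , \qquad
\omega \, [h_1^2] = -2 \sum_a \frac{\partial_1 B_a}{g_{a1}} \ .
\label{parts}
\ee
We insert these relations into the integral of Eq.~(\ref{P2}) over $y$.
We use $\omega (g_{a1} + g_{a2}) = g_{a1}^2 - g_{a2}^2$ and the symmetry
under $\lambda_1 \leftrightarrow \lambda_2$. Then
\be
R_2 = - \frac34 \sum_a \iint \d\lambda_1 \d\lambda_2 \, \omega
\Bigl\{ \frac{g_a^2 - 1}{g_{a1}^2} B_a +
\frac{1 - \lambda_1^2}{g_{a1}} \, \partial_1 B_a \Bigr\} \ .
\ee
The curly bracket equals
$\partial_1 \{ (1 - \lambda_1^2) B_a/g_{a1} \} + B_a$. The last term
drops out because $\omega B_a$ is antisymmetric. Two integrations by
parts, the second with Eq.~(\ref{dPsi}), give
\be
R_2 = \frac34 \iint \d\lambda_1 \d\lambda_2 \, (1 - \lambda_1^2) \,
\partial_1 \Psi = \frac32 \iint \d\lambda_1 \d\lambda_2 \, \lambda_1
\Psi \ .
\ee
Since $\Psi - 1/2$ is antisymmetric, this is Eq.~(\ref{R2}).

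The result extends to $g_a = 1$ by dominated convergence. Indeed,
$g_a - 1 \leq g_{ai}$ and $1 - \lambda_i^2 \leq 2 g_{ai}$. With Schwarz's
inequality and Eq.~(\ref{parts}), $\omega^2 \sum_{ab} \sigma_{ab}
[f_a f_b]$ is at most a constant times
$\sum_a \omega^2 B_a/(g_{a1} g_{a2})$. The density of $Y'_{\lambda_2}$
does not exceed $g_{a2}$, so $B_a \leq g_{a2}/g_{a1}$, and by symmetry
$B_a \leq g_{a1}/g_{a2}$. Each term of the sum is thus at most one.

Eqs.~(\ref{R2}) and (\ref{dPsi}) show that $\partial R_2/\partial g_a <
0$. Every increase of a transmission coefficient raises the density of
EPs. Furthermore,
\be
1 - R_2 = \frac32 \iint_{\omega > 0} \d\lambda_1 \d\lambda_2 \, \omega \,
(1 - \Psi) > 0 \ .
\ee
For $\omega > 0$, Markov's inequality and $g_{a1} + g_{a2} \leq 4/T_a$
yield
\be
1 - \Psi \leq \bigl\langle e^{\omega (Y_{\lambda_1} - Y'_{\lambda_2})/2}
\bigr\rangle = \prod_a \Bigl( 1 - \frac{\omega^2}{(g_{a1} + g_{a2})^2}
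\Bigr) \leq e^{-\omega^2 \sum_a T_a^2/16} \ .
\ee
Integration gives the bound~(\ref{bound}).

For $M$ equal channels, $\Psi$ is the regularized incomplete beta
function $I_\theta(M,M)$ at
$\theta = (g + \lambda_1)/(2g + \lambda_1 + \lambda_2)$. For $T = 1$ the
integrals are elementary, with
\be
R_2 = 8 \ln 2 - 5 \approx 0.545 \ \ (M = 1) \ , \quad
R_2 = 9 - 12 \ln 2 \approx 0.682 \ \ (M = 2) \ .
\ee
For $T \to 0$, expansion about $\theta = 1/2$ gives
\be
R_2 \simeq \frac{M T}{2} \binom{2M}{M} 4^{-M} \ .
\label{weak}
\ee
The coefficient of $T$ grows like $\sqrt M$, whereas the mean width grows
like $M$. This is the counterpart of the estimate in Ref.~\cite{weid}
that the off--diagonal width is smaller than the diagonal one by the
square root of the number of channels.

The two--level picture offers an independent check at weak coupling. Let
the traceless part of $A$ be $({\bf h} - i {\bf k}) \cdot
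\boldsymbol{\sigma}$, with $\boldsymbol{\sigma}$ the Pauli matrices. An
EP requires ${\bf h} \cdot {\bf k} = 0$ and $|{\bf h}| = |{\bf k}|$. For
$\beta = 1$, ${\bf h}$ lies in a plane and there are two solutions, in
accord with Eq.~(\ref{R1}). For $\beta = 2$ the solutions form a circle
of length $2\pi |{\bf k}|$. Level repulsion in the unitary ensemble gives
$2\pi/(3\Delta^4)$ close pairs per unit energy and unit volume of
${\bf h}$. The mean Jacobian is $v^2/2$. Hence
$R_2 \simeq \pi \langle |{\bf k}| \rangle/\Delta$. For one channel,
$\langle |{\bf k}| \rangle = T\Delta/(4\pi)$ and $R_2 \simeq T/4$, as in
Eq.~(\ref{weak}).

We turn to the widths at the EPs for $\beta = 1$. Without the factor
$1 - \lambda^2$, the integral in Eq.~(\ref{P1}) would be the width
distribution of ordinary resonances in the \emph{unitary}
ensemble~\cite{fyso}. That factor suppresses very broad resonances. The
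first moment of $P_1$ is
\be
\langle y \rangle = \frac34 \sum_a \int \d\lambda \,
\frac{1 - \lambda^2}{g_a + \lambda} = 3 \sum_a \Bigl[
\frac{2 - T_a}{2 T_a} + \frac{1 - T_a}{T_a^2} \ln (1 - T_a) \Bigr] \ .
\label{mean}
\ee
For ordinary resonances the Moldauer--Simonius relation reads
$\langle y \rangle = -\frac12 \sum_a \ln(1 - T_a)$~\cite{fyso,somm}. The
two expressions agree for small $T_a$. For ideal leads the latter
diverges, while Eq.~(\ref{mean}) gives $3M/2$. Correspondingly, $P_1(y)$
then decays as $3M(M+1)/(2y^3)$.

\section{Summary and Discussion}\label{summ}

We have extended the study of coalescing resonances from two levels to
many, at any degree of overlap. The results rest on three assumptions.

(i) The electrons do not interact.

(ii) The double dot is chaotic and well mixed, so that $H$ belongs to the
orthogonal or the unitary ensemble.

(iii) The number of channels stays fixed as $N \to \infty$, and the gates
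act on $H$ but not on $W$.

Under these conditions, Eqs.~(\ref{main}) to (\ref{sigma}) give the
density of EPs and the distribution of their widths. No symmetry between
the dots is needed. The gate voltage that moves a level by one spacing is
of order $\Delta/v$. Unless $R_2$ is small, each resonance therefore
meets of order one EP in an area $(\Delta/v)^2$. The AB flux enters only
through the $T_a$. For $\beta = 1$, going from integer to half--integer
flux can change the widths at the EPs but not their density.

As stressed in Ref.~\cite{weid}, a real energy never reaches an EP. The
EP nevertheless leaves a trace in $S$. By Eq.~(\ref{block}), $S$ contains
the double pole $-2\pi i \, \xi \, W^\dagger r \, l^\dagger W/(E - z)^2$,
whose coefficient has norm $2\gamma |\xi| \neq 0$. Such poles have been
identified by fitting microwave spectra~\cite{diet}. Chaotic billiards
with two adjustable parameters thus seem suited to test
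Eq.~(\ref{R1}).

Several limitations remain. Assumption (ii) excludes the ring without a
link and weakly linked dots. We have not obtained the density for
time--reversal invariant dots at generic AB flux, where $H$ is real but
$K$ is not. The limit $N \to \infty$ is taken before the integration over
$y$, so $R_\beta$ does not count EPs whose widths diverge in units of
$\Delta$. Eq.~(\ref{R1}) concerns the ensemble mean and does not imply
that individual EPs survive as the leads are opened. Finally, the Coulomb
interaction is omitted, as it was in Ref.~\cite{weid}.

\end{document}
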